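\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib]{revtex4}

\begin{document}

\title{Dark energy stars in and beyond Tolman-Kuchowicz spacetime:\\ a sharp redshift bound and radially stable models of unbounded redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stars made of a perfect fluid of density $\rho$ and dark energy with $\rho^{de}=-p_r^{de}=\alpha\rho$. In the Tolman-Kuchowicz model of Bhar [arXiv:2202.12686], the matching conditions force $\alpha=0$. We show that, for $\alpha>0$ and nonzero surface density, the dominant energy condition requires a dark energy halo. Once the halo is included, $\alpha=1/2$ is a critical coupling. For $\alpha<1/2$ and non-increasing density, we find the least upper bound of the surface redshift without any metric ansatz. It equals Buchdahl's value at $\alpha=0$ and diverges as $\alpha\to1/2$. For every $\alpha\geq1/2$, we give exact stars with a causal linear equation of state and any prescribed positive surface redshift. They have no singularity, horizon or surface energy layer, and each component obeys the dominant energy condition. We also obtain Tolman-Kuchowicz stars for all $0<\alpha<5/2$. Both families are proved analytically to be linearly stable against radial pulsations when the dark energy evolves as a vacuum energy and a dark $U(1)$ field carried by the matter.
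\end{abstract}

\maketitle

\section{Introduction}

Dark energy exerts a tension, so a star containing it might escape the usual limits on compactness. The best known limit is Buchdahl's \cite{Buchdahl}: a perfect fluid sphere of non-increasing density has $M/R<4/9$ and surface redshift $z_s<2$. How much dark energy is needed to remove this limit, and can the resulting star be stable?

A simple setting for these questions is the two-fluid model of Ghezzi \cite{Ghezzi}, in which the dark energy density is a multiple $\alpha$ of the matter density. Rahaman et al.\ \cite{Rahaman} solved it in the Krori-Barua geometry. Bhar \cite{Bhar} solved it in the Tolman-Kuchowicz (TK) geometry \cite{Tolman,Kuchowicz} and checked regularity, energy conditions and several stability indicators graphically. Later authors added electric charge \cite{RejK,Rej}, a cosmological constant \cite{Azman} or modified gravity \cite{Sharif}. To our knowledge, these works contain neither a sharp redshift bound nor a proof of dynamical stability. Radial modes have been computed numerically for other kinds of dark energy \cite{Pretel}. Ghafoor and Lopes \cite{Ghafoor} showed that a vacuum energy locked linearly to the density gives an imaginary sound speed near a polytropic surface.

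Related results exist for other kinds of matter. The sharp bounds of Andr\'easson \cite{Andreasson} and of Karageorgis and Stalker \cite{KS} assume a non-negative radial pressure, which fails here. For elastic stars, Alho et al.\ \cite{Alho} found numerically that causality and radial stability give $M/R\lesssim0.389$. Charged fluid spheres can approach their gravitational radius \cite{LZ}. The work closest to our stability result is that of Masa, Lemos and Zanchin \cite{MLZ}. They found numerically that some of these quasiblack holes are radially stable when the adiabatic index is treated as a free parameter. In our models the same causal equation of state of matter governs the equilibrium and the pulsations, and the proof covers the whole family.

Our main result is the following dichotomy.
\begin{itemize}
\item For $0\le\alpha<1/2$, the supremum of $z_s$ is a finite number $z_*(\alpha)$, determined by Eq.~(\ref{root}).
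\item For every $\alpha\ge1/2$, each value $z_s>0$ is attained by an exact, causal, radially stable star.
\end{itemize}
Sec.~\ref{s2} sets out the field equations. Sec.~\ref{s3} treats the matching and gives two families of solutions. Their physical properties and the sharp bound are derived in Sec.~\ref{s4}. Sec.~\ref{s5} specifies the dynamics and proves stability, and Sec.~\ref{s6} discusses the scope of the results.

\section{Spacetime and field equations}\label{s2}

We set $G=c=1$ and absorb a factor $8\pi$ into all densities and pressures. The line element is
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Ordinary matter of density $\rho$ and pressure $p$ fills $r\le R$, and $\rho_s=\rho(R)$. As in Ref.~\cite{Bhar}, the equilibrium obeys
\begin{equation}\label{de}
p_r^{de}=-\rho^{de},\qquad \rho^{de}=\alpha\rho\quad(r\le R),
\end{equation}
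with a constant $\alpha\ge0$. We write
\[
\epsilon=\rho+\rho^{de},\quad P=p-\rho^{de},\quad w=\epsilon+P=\rho+p,\quad \Delta=p_t^{de}-p_r^{de},\quad \eta=\frac{\alpha}{1+\alpha},\quad X=1-e^{-\lambda}.
\]
A prime denotes $d/dr$, and a subscript $x$ denotes the derivative with respect to $x=r^2$. The Einstein equations are equivalent to
\begin{equation}\label{fe}
\epsilon=\frac Xx+2X_x,\qquad w=2X_x+2e^{-\lambda}\nu_x,\qquad \frac{\Delta}{x}=P_x+\frac12w\nu_x .
\end{equation}
The last of these is the Tolman-Oppenheimer-Volkoff (TOV) equation.

We call a solution an \emph{admissible star} if it has the following properties.
\begin{enumerate}
\item The potentials are smooth functions of $x$ on $[0,R^2]$, with $\lambda(0)=0$.
\item The density $\rho$ is positive for $r<R$ and non-increasing, $p\ge0$, and $p(R)=0$.
\item The dark energy obeys the dominant energy condition (DEC) everywhere, that is,
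\begin{equation}\label{dec}
0\le\Delta\le2\rho^{de}.
\end{equation}
\item The region $r>R$ is static, asymptotically flat and free of horizons. It contains at most dark energy with $p_r^{de}=-\rho^{de}$.
\item There is no surface stress-energy. Thus $\lambda$, $\nu$ and $\nu'$, and hence $P$, are continuous at $R$.
\end{enumerate}
An admissible star is \emph{causal} if $v^2=dp/d\rho$ satisfies $0<v^2\le1$. Outside the star $w=0$, so $\nu=-\lambda$ there and
\begin{equation}
1+z_s=e^{\lambda(R)/2}.
\end{equation}

\section{Models of dark energy stars}\label{s3}

\subsection{Matching conditions and the halo}

By Eq.~(\ref{de}), $P(R)=-\alpha\rho_s$. A Schwarzschild exterior therefore requires $\alpha\rho_s=0$. Similar obstructions were noted in Refs.~\cite{Chan,Ghafoor}.

This applies to the TK potentials
\begin{equation}\label{tk}
e^{\lambda}=1+ar^2+br^4,\qquad e^{\nu}=D^2e^{Br^2},
\end{equation}
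for which $P=(2B-a-bx)e^{-\lambda}$. The expression for $\alpha$ in Ref.~\cite{Bhar} contains the factor $a-2B+bR^2$, which vanishes identically under the matching conditions used there. The tabulated values, all below $3\times10^{-16}$ in modulus, are thus rounding errors, and those stars have $\rho^{de}=0$.

The alternative $\rho_s=0$ does not help. In that case $w(R)=0$, and Eq.~(\ref{fe}) gives $\Delta(R)=-bR^2e^{-\lambda(R)}$, so the DEC forces $b=0$. Then $\epsilon(R)=a(3+aR^2)/(1+aR^2)^2=0$ forces $a=0$, and there is no star. Hence \emph{no admissible TK star with $\alpha>0$ has a Schwarzschild exterior.}

The exterior is constrained by the TOV equation, which for $r>R$ reads $(\rho^{de})'=-2\Delta/r$. With Eq.~(\ref{dec}) this gives $(r^4\rho^{de})'\ge0$, a type of monotonicity familiar from black hole hair \cite{NQS}. Continuity of $P$ gives $\rho^{de}(R^+)=\alpha\rho_s$. Every admissible star therefore has
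\begin{equation}
\rho^{de}\ge \frac{Q^2}{r^4}\quad(r>R),\qquad Q^2=\alpha\rho_sR^4 .
\end{equation}
We call the case of equality the \emph{minimal halo}. It has $\Delta=2\rho^{de}$ and the Reissner-Nordstr\"om form
\begin{equation}\label{ext}
e^{\nu}=e^{-\lambda}=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad \frac{2M}R=X(R)+\alpha\rho_sR^2 ,
\end{equation}
where $M$ is the total mass. Both models below use this exterior, with the additive constant in $\nu$ fixed by $\nu(R)=-\lambda(R)$. There is no horizon if $Q^2>M^2$. There is also none if $\nu'(R)\ge0$, because $r^3(e^\nu)'/2=Mr-Q^2$ is increasing.

\subsection{Model I: Tolman-Kuchowicz interior}

Take Eq.~(\ref{tk}) with $b=0$, $a>0$ and $\alpha>0$. Put $y=1+ax$, $Y=1+aR^2$ and $B=\gamma a$. The condition $p(R)=0$ gives
\begin{equation}
\gamma=\frac{Y-2\alpha}{2(1+\alpha)Y}<\frac12 .
\end{equation}
The field equations then yield
\begin{equation}\label{m1}
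\rho=\frac{a(y+2)}{(1+\alpha)y^2},\qquad p=\frac{2\eta a(Y-y)}{Yy^2},\qquad \Delta=\frac{a(y-1)(\gamma^2y+1-\gamma)}{y^2},
\end{equation}
so that $P=-a(1-2\gamma)/y$ and $w=2a(\gamma y+1)/y^2$. The exterior parameters are
\begin{equation}
\frac MR=(1-\gamma)\frac{Y-1}{Y},\qquad \frac{Q^2}{R^2}=(1-2\gamma)\frac{Y-1}Y .
\end{equation}

\subsection{Model II: stars of arbitrary redshift}

Choose three numbers
\begin{equation}\label{range}
\alpha\ge\frac12,\qquad \frac15\le v^2\le\frac{\alpha}{\alpha+2},\qquad 0<k<1 .
\end{equation}
In units with $R=1$, put $L=2\alpha$, $j=L-1$ and $y=1+jx\in[1,L]$. We take
\begin{equation}\label{m2}
X=\frac{kLx}{y},\qquad p=v^2(\rho-\rho_s).
\end{equation}
This $g_{rr}$ goes back to Buchdahl \cite{Buchdahl}, and Sharma and Maharaj \cite{SM} combined it with a linear equation of state. The choice of parameters and the boundary condition are specific to the present problem. The bag model value $v^2=1/3$ is allowed for all $\alpha\geq1$.

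Define
\begin{equation}
n=\frac{L-2v^2}{L+2},\qquad \beta=\frac ny-\frac{v^2}L,\qquad \tau=1-(1-k)e^{\lambda}=\frac{k(1-x)}{y}\,e^{\lambda}.
\end{equation}
The first field equation gives
\begin{equation}\label{m2a}
\epsilon=\frac{kL(y+2)}{y^2},\qquad \rho=\frac{2\epsilon}{L+2},\qquad \rho_s=\frac{2k}L,\qquad P=-n\epsilon-v^2\rho_s .
\end{equation}
Since $(1-n)L=2(n+v^2)$, we have $w-2X_x=-2k(L-y)\beta/y$. The other two equations become
\begin{equation}\label{m2b}
\nu_x=-j\beta\tau,\qquad \Delta=(y-1)\left[\frac{nkL(y+4)}{y^3}-\frac12w\beta\tau\right].
\end{equation}
As $\nu_x$ is rational, $\nu$ is elementary. Restoring $R$, the exterior is
\begin{equation}\label{m2ext}
e^{\nu}=1-k+k\left(1-\frac Rr\right)^2,\qquad \frac MR=\frac{Q^2}{R^2}=k,\qquad 1+z_s=\frac1{\sqrt{1-k}} .
\end{equation}
For $\alpha=1/2$ the interior is a portion of the Einstein static universe; see Ref.~\cite{Arrechea} for other stars with such a core.

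\section{Physical analysis}\label{s4}

\subsection{Regularity, causality and energy conditions}

In a causal admissible star, $0\le p\le\rho-\rho_s$. The ordinary matter then satisfies the null, weak, strong and dominant energy conditions. The total stress tensor satisfies the DEC because both of its parts do.

\medskip\noindent\textbf{Result 1.} \emph{Model I is admissible and causal if and only if}
\begin{equation}\label{cond}
2\alpha(2Y-1)\le5Y,\qquad (Y-1)(\gamma^2Y+1-\gamma)\le2\eta(Y+2).
\end{equation}
\emph{These conditions have solutions $Y>1$ exactly when $0<\alpha<5/2$. Model II is admissible and causal throughout the range (\ref{range}).}

\medskip\noindent\textbf{Proof for Model I.} By Eq.~(\ref{m1}), $\rho$ is positive and decreasing, while $p\ge0$ and $\Delta\ge0$. The squared sound speed
\[
v^2=\frac{2\alpha(2-y/Y)}{y+4}
\]
is positive and largest at $y=1$, which gives the first condition. The inequality $\Delta\le2\alpha\rho$ reads
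\[
(y-1)(\gamma^2y+1-\gamma)-2\eta(y+2)\le0 .
\]
The left side is convex in $y$ and negative at $y=1$. It is therefore enough to test $y=Y$, which gives the second condition.

If $\gamma\ge0$, then $\nu'(R)\geq0$. If $\gamma<0$, then $|\gamma|<1/Y$, so $\gamma^2/(1-\gamma)^2<1/Y$, which is equivalent to $Q^2>M^2$. In both cases there is no horizon. Finally, the first condition implies $\alpha<5/2$, and for $0<\alpha<5/2$ both conditions hold when $Y$ is close to $1$.

\medskip\noindent\textbf{Proof for Model II.} Since $e^{-\lambda}=1-k+k(1-x)/y>0$, the interior is regular and $0\le\tau<1$. Equation~(\ref{m2ext}) has no horizon. The density is positive and non-increasing, $p\ge0$, and $v^2<1$.

The range (\ref{range}) gives $n\ge L/(L+4)\ge v^2\ge1/5$. It follows that
\begin{equation}\label{ineq}
0\le\beta\le\frac ny,\qquad 0<1-n\le\frac{4n}{L}\le\frac{4n}y,\qquad 0<w\le2X_x=\frac{2kL}{y^2}.
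\end{equation}
Hence $0\le w\beta\tau/2\le nkL/y^3$. Using Eq.~(\ref{m2b}) and $n<L/(L+2)$, we find
\[
0\le\Delta\le\frac{nkL(y-1)(y+4)}{y^3}\le\frac{2nkL(y+2)}{y^2}\le L\rho=2\rho^{de}.
\]
This completes the proof.

Table~\ref{tab} lists three examples. With $R=7.8$ km the first has $M\simeq0.87M_\odot$, the values used for 4U 1538-52 in Ref.~\cite{Bhar}, and a quarter of its interior density is dark energy. The second is a TK star beyond Buchdahl's redshift limit.

\begin{table}[h]
\caption{Exact parameters of three admissible causal stars.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Model & $\alpha$ & Parameters & $v^2(0)$ & $M/R$ & $Q^2/R^2$ & $1+z_s$\\ \hline
I & $1/3$ & $Y=5/4,\ \gamma=7/40$ & $4/25$ & $33/200$ & $13/100$ & $\sqrt5/2$\\
I & $1$ & $Y=10,\ \gamma=1/5$ & $19/25$ & $18/25$ & $27/50$ & $\sqrt{10}$\\
II & $1$ & $k=99/100$ & $1/3$ & $99/100$ & $99/100$ & $10$
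\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Sharp bound on the surface redshift}

We now drop every assumption on the form of the metric and take $0\le\alpha<1/2$, so that $3\eta<1$. Let $\zeta(\chi)$ solve
\begin{equation}\label{zeta}
\chi(1-\chi)\zeta_{\chi\chi}=6\eta\,\zeta,\qquad \zeta=\sum_{m\ge1}c_m\chi^m,\quad c_1=1,\quad c_{m+1}=\frac{m(m-1)+6\eta}{m(m+1)}\,c_m .
\end{equation}
This hypergeometric series converges for $|\chi|<1$. Its coefficients are non-negative, so $\psi=\zeta_\chi/\zeta\ge1/\chi$. For $0<\chi\le1/2$,
\[
\frac{d}{d\chi}\big[(1-2\chi)\psi\big]=-2\psi+(1-2\chi)\left[\frac{6\eta}{\chi(1-\chi)}-\psi^2\right]\le\frac{6\eta-2}{\chi}<0 .
\]
Thus $(1-2\chi)\psi$ decreases from $\infty$ to $0$, and there is a unique $\chi_*\in(0,1/2)$ with
\begin{equation}\label{root}
(1-2\chi_*)\,\psi(\chi_*)=1-3\eta .\qquad\text{We set}\quad z_*(\alpha)=\frac{2\chi_*}{1-2\chi_*}.
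\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For $0\le\alpha<1/2$, every admissible star has $z_s<z_*(\alpha)$, and no smaller constant has this property. Moreover $z_*(0)=2$ and}
\begin{equation}\label{two}
\frac{2(1+\alpha)}{1-2\alpha}\le z_*(\alpha)<\frac{4(1+\alpha)}{1-2\alpha}.
\end{equation}

\noindent\textbf{Proof of the bound.} Following Buchdahl, we compare the star with one of uniform density. The extra difficulty is that a dense core permits a larger anisotropy. We handle it by a change of variable that removes the local density.

Put $s=e^{-\lambda/2}$ and $g=rs\nu'/2$, so that $r^2P=2sg-X$. Equations~(\ref{fe}) give
\begin{equation}\label{ric}
rs'=-\frac{r^2\epsilon-X}{2s},\qquad rg'=\frac{r^2\epsilon-3X+2r^2\Delta}{2s}+2g-\frac{g^2}s .
\end{equation}
Let $\mu=1+4\eta$ and $H=g+\mu s$. On inserting $\Delta\le2\eta\epsilon$, the density cancels:
\begin{equation}\label{Phi}
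rH'\le\Phi(s,H)\equiv-\frac{1-2\eta+H^2}{s}+2(1+\mu)H+\big[2-2\eta-(1+\mu)^2\big]s .
\end{equation}

Define the comparison functions
\[
X_0=X(R)\frac{r^2}{R^2},\qquad s_0=\sqrt{1-X_0},\qquad \chi=\frac{1-s_0}2,\qquad g_0=\frac12X_0\psi(\chi),\qquad H_0=g_0+\mu s_0 .
\]
Here $X_0=4\chi(1-\chi)$ and $r\chi'=X_0/(2s_0)$, so Eq.~(\ref{zeta}) gives
\[
rg_0'=\frac{6\eta X_0}{s_0}+2g_0-\frac{g_0^2}{s_0}.
\]
This is Eq.~(\ref{ric}) with $r^2\epsilon=3X_0$ and $\Delta=2\eta\epsilon$. Hence $rH_0'=\Phi(s_0,H_0)$.

The mean density $3X/r^2$ is non-increasing, so $s\le s_0$. Also $g_0\ge2(1-\chi)>s_0$, so $H_0>(1+\mu)s_0$. For $0<\sigma\le s_0$ we therefore have
\[
\partial_\sigma\Phi(\sigma,H_0)=\frac{1-2\eta+H_0^2}{\sigma^2}+2-2\eta-(1+\mu)^2>0 .
\]
Thus $\Phi(s_0,H_0)\ge\Phi(s,H_0)$, and
\[
r(H_0-H)'\ge\Phi(s,H_0)-\Phi(s,H)=\left[2(1+\mu)-\frac{H_0+H}{s}\right](H_0-H).
\]
As $r\to0$, $H_0-H\to2$. An integrating factor then shows that $H_0-H>0$ on $(0,R]$. At the surface $s=s_0$, so $g(R)<g_0(R)$.

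On the other hand, $R^2P(R)=-\eta R^2\epsilon(R)\ge-3\eta X(R)$. At $r=R$ this gives
\[
\frac{(1-3\eta)X}{2s}\le g<\frac12X\psi(\chi).
\]
Hence $(1-2\chi)\psi(\chi)>1-3\eta$ there, which means $\chi(R)<\chi_*$, or $z_s<z_*$.

\medskip\noindent\textbf{Proof of sharpness.} For $0<d<1/4$, take
\[
X=r^2,\qquad \chi=\frac{1-\sqrt{1-r^2}}2,\qquad e^{\nu/2}\propto\zeta\!\left(\frac{\chi+d}{1+d}\right).
\]
These potentials are smooth in $x$, and $\epsilon=3$. The function $N=e^{\nu/2}$ obeys $(\chi+d)(1-\chi)N_{\chi\chi}=6\eta N$. With $\psi_d=N_\chi/N$ we have $g=X\psi_d/2$, and therefore
\[
\Delta=2\rho^{de}\frac{\chi}{\chi+d},\qquad p=(1-2\chi)\psi_d-(1-3\eta).
\]
So Eq.~(\ref{dec}) holds. Since $\psi_d\ge1/(\chi+d)$, the pressure is positive for $\chi\le1/4$. It is negative at $\chi=1/2$. We place the surface at its first zero and attach the minimal halo, which has no horizon because $\nu'(R)>0$.

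As $d\to0$, $\psi_d\to\psi$ uniformly on $[1/4,1/2]$. The limiting pressure vanishes only at $\chi_*$, so $z_s\to z_*$.

\medskip\noindent\textbf{Proof of Eq.~(\ref{two}).} With $K=\chi\psi\ge1$, Eq.~(\ref{root}) reads $z_*=2K(\chi_*)(1+\alpha)/(1-2\alpha)$. For $\alpha=0$, $K\equiv1$. In general $K(0)=1$ and
\[
\chi K_\chi=K-K^2+\frac{6\eta\chi}{1-\chi}.
\]
The right side is negative if $K=2$ and $\chi\le1/2$. So $K$ never reaches $2$ on this interval, which completes the proof.

\subsection{Mass-radius relation and maximum mass}

Let $\alpha<1/2$ and $X_*=1-(1+z_*)^{-2}$. For the minimal halo, Eq.~(\ref{ext}) and $R^2\epsilon(R)\le3X(R)$ give
\begin{equation}\label{mass}
\frac MR<\frac{1+4\alpha}{2(1+\alpha)}X_*,\qquad M<\frac{1+4\alpha}{2(1+\alpha)}\sqrt{\frac{3X_*^3}{(1+\alpha)\rho_s}} .
\end{equation}
The uniform density stars above, rescaled to the given $\rho_s>0$, approach both bounds. Both are therefore sharp. At $\alpha=0$ the first is $M/R<4/9$.

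For $\alpha\ge1/2$, Model II with a fixed equation of state is the sequence $M=\alpha\rho_sR^3$, $0<R<(\alpha\rho_s)^{-1/2}$. Along it $z_s$ takes every positive value. By Eq.~(\ref{m2a}), the central density and pressure stay constant as $z_s\to\infty$.

\section{Stability of the models}\label{s5}

\subsection{Dynamics of the dark energy and velocity of sound}

Equation~(\ref{de}) does not say how $p_t^{de}$ responds to a perturbation, so a dynamical law must be supplied. The dark stress tensor splits uniquely into a vacuum energy $\Lambda$ and the stress of a radial $U(1)$ field with enclosed dark charge $q$:
\begin{equation}
\Lambda=\rho^{de}-\frac\Delta2,\qquad \frac{q^2}{r^4}=\frac\Delta2 .
\end{equation}
The DEC (\ref{dec}) says precisely that both parts are non-negative.

\emph{We let each element of matter keep its value of $\Lambda$ and its dark charge.} The result is the Einstein-Maxwell-Euler system for a fluid of density $\rho+\Lambda$ and pressure $p-\Lambda$, with $\Lambda$ advected like an entropy. Its characteristic speeds are $0$, $v$ and $1$. In the minimal halo, $\Lambda=0$ and $q=Q$. The remaining charge $Q-q(R^-)$ lies on the surface and carries no surface energy or stress, as in the construction of Ref.~\cite{LZ2}.

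Let $\xi$ be the radial displacement and $\delta_L=\delta+\xi\partial_r$ the Lagrangian variation. Then $\delta_L\Lambda=\delta_Lq=0$, so
\begin{equation}\label{law}
\delta_L\rho^{de}=-\frac{2\Delta}r\xi,\qquad \delta_L\Delta=-\frac{4\Delta}r\xi,\qquad \delta_Lp=v^2\delta_L\rho .
\end{equation}
Here $v^2$ is the equilibrium value of $dp/d\rho$. The relation $\rho^{de}=\alpha\rho$ describes the equilibrium and is not imposed on the perturbations.

\subsection{Pulsation equation}

We follow Chandrasekhar's method \cite{Chandra}. The linearized Einstein and Euler equations are
\begin{gather}
\delta\lambda=-re^{\lambda}w\xi,\qquad \delta\epsilon=-\frac{(r^2w\xi)'}{r^2},\qquad \delta\nu'=re^{\lambda}\delta P+\Big(\nu'+\frac1r\Big)\delta\lambda,\\
e^{\lambda-\nu}w\ddot\xi+\delta P'+\frac{\nu'}2(\delta\epsilon+\delta P)+\frac w2\delta\nu'-\frac2r\delta\Delta=0.\label{euler}
\end{gather}
Put $u=r^2e^{-\nu/2}\xi$. Equation~(\ref{law}) and the TOV equation give
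\[
\delta_Lp=-\frac{v^2we^{\nu/2}u'}{r^2},\qquad \delta P=\delta_Lp+\frac12w\nu'\xi,\qquad \delta\Delta=-\frac{(r^4\Delta)'}{r^4}\xi .
\]
Substituting in Eq.~(\ref{euler}) and using $\lambda'+\nu'=re^\lambda w$, we obtain
\begin{gather}
Ze^{\lambda-\nu}w\,\ddot u-(Zv^2wu')'+ZUu=0,\qquad Z=\frac{e^{(3\nu+\lambda)/2}}{r^2},\label{puls}\\
U=\frac w2\left[\nu''-\frac{3\nu'}r-\frac{\lambda'\nu'}2-\frac{\lambda'}r\right]+\frac{2(r^4\Delta)'}{r^5}.
\end{gather}
This is the pulsation equation of a charged fluid \cite{Glazer,BM} in our variables. Eliminating $\Delta$ by Eq.~(\ref{fe}) gives
\begin{equation}\label{U}
U=12P_x+4xP_{xx}+4w(x\nu_x)_x+2xw_x\nu_x-w\lambda_x(1+x\nu_x).
\end{equation}

Regularity requires $u=O(r^3)$ at the centre. By Birkhoff's theorem the exterior remains (\ref{ext}). Continuity of $P$ at the moving surface requires $\delta_Lp+2\Delta\xi/R=4\alpha\rho_s\xi/R$, that is,
\begin{equation}\label{bc}
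v^2wu'+\kappa u=0\quad\text{at }r=R,\qquad \kappa=\frac2R\big[2\alpha\rho_s-\Delta(R^-)\big]\ge0 .
\end{equation}
Continuity of the mass function is automatic, since $\delta_L(rX)=-r^2P\xi$ on both sides.

Equations~(\ref{puls}) and (\ref{bc}) conserve the energy $\int_0^R Ze^{\lambda-\nu}w\dot u^2dr+E[u]$, where
\begin{equation}
E[u]=\int_0^RZ\big(v^2wu'^2+Uu^2\big)dr+\kappa Zu^2\big|_{R}.
\end{equation}
We call a star \emph{radially stable} if $E[u]>0$ for all regular $u\not\equiv0$. A mode $u(r)e^{i\omega t}$ satisfies $\omega^2\int_0^RZe^{\lambda-\nu}wu^2dr=E[u]$, so every mode then has $\omega^2>0$.

\medskip\noindent\textbf{Result 3.} \emph{Under the dynamics (\ref{law}), every star of Model I satisfying Eq.~(\ref{cond}) and every star of Model II is radially stable.}

\subsection{Proof for Model I}

Inserting $P$, $w$, $\nu_x=\gamma a$ and $\lambda_x=a/y$ in Eq.~(\ref{U}) gives
\begin{align*}
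\frac{y^3U}{a^2}&=4(1-2\gamma)(y+2)+8\gamma y(\gamma y+1)-4\gamma(y-1)(\gamma y+2)-2(\gamma y+1)(\gamma y+1-\gamma)\\
&=2\gamma^2y(y-1)+4(1-\gamma)(1-2\gamma)y+6(1-\gamma).
\end{align*}
This is positive because $\gamma<1/2$ and $y\ge1$. Since $\kappa\geq0$, we have $E[u]>0$.

The choice $b=0$ is not essential. At fixed $a$, $\alpha$ and $R$, the condition $p(R)=0$ determines $B$ as a continuous function of $b$. At $b=0$ the functions $-\rho_x$, $v^2$, $\Delta/x$ and $U$ are strictly positive on $[0,R]$. If the inequalities (\ref{cond}) are strict, the TK star therefore remains admissible, causal and radially stable for all small $|b|$.

\subsection{Proof for Model II}

Here $U$ can be large and negative near the surface as $k\to1$, so the gradient and boundary terms must be used. Set $R=1$. For any smooth $h(x)$, integration by parts gives the classical Legendre-Jacobi form
\begin{gather}
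E[u]=\int_0^1Zw\left[v^2\Big(u'+\frac{hu}{v^2r}\Big)^2+Fu^2\right]dr+(\kappa-wh)Zu^2\big|_{r=1},\label{sq}\\
F=\frac Uw+2h_x-\frac hx\Big(3+\frac h{v^2}\Big)+h\Big(\lambda_x+3\nu_x+\frac{2w_x}w\Big).\label{F}
\end{gather}
We choose
\begin{equation}\label{h}
h=\frac{4kx-3}{5-4kx},\qquad\text{so that}\quad -\frac35\le h<1,\qquad 2h_x-\frac hx(3+5h)=\frac{k(1-h)}{1-kx}.
\end{equation}

\noindent\textbf{The boundary term.} By Eq.~(\ref{m2b}),
\[
\Delta(1)=\frac{nk(L-1)(L+4)}{L^2}\le k\Big(2-\frac1L\Big),
\]
because $n<1$ and $2L^2-L-(L-1)(L+4)=(L-2)^2$. Hence $\kappa=4k-2\Delta(1)\ge2k/L=w(1)$. It follows that $\kappa-wh>0$ at the surface.

\medskip\noindent\textbf{The term that diverges as $k\to1$.} Since $y-kLx\ge1-kx$ and $L=y+j(1-x)$,
\[
0<\lambda_x=\frac{kL}{y(y-kLx)}\le\frac{k}{1-kx}+\frac jy .
\]
Together with $v^2\ge1/5$ and Eq.~(\ref{h}), this gives
\begin{equation}\label{e1}
2h_x-\frac hx\Big(3+\frac h{v^2}\Big)-(1-h)\lambda_x\ge-(1-h)\frac jy .
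\end{equation}

\noindent\textbf{The remaining terms.} Let $\Omega=2kL/(y^2w)$, so that $\Omega\ge1$ by Eq.~(\ref{ineq}). From Eq.~(\ref{m2a}),
\begin{equation}\label{e2}
\frac{12P_x+4xP_{xx}}w=2jn\Omega\,\frac{y^2+2y+12}{y^2},\qquad \frac{2w_x}w=-j\Omega(1-n)\frac{y+4}y .
\end{equation}
Next, $x\nu_x=-(y-1)\beta\tau\le0$ and $\tau_x=-(1-\tau)\lambda_x$, so
\begin{equation}\label{e3}
(x\nu_x)_x=-j\tau\Big(\frac n{y^2}-\frac{v^2}L\Big)+(y-1)\beta(1-\tau)\lambda_x\ge-\frac{jn}{y^2}.
\end{equation}
The terms $2xw_x\nu_x$ and $-w\lambda_xx\nu_x$ in Eq.~(\ref{U}) are non-negative and may be dropped. Inserting Eqs.~(\ref{e1})--(\ref{e3}) in Eq.~(\ref{F}) gives $F\ge jJ$, where
\[
J=2n\Omega\,\frac{y^2+2y+12}{y^2}-\frac{4n}{y^2}-\frac{1-h}y-h\left[3\beta\tau+\Omega(1-n)\frac{y+4}y\right].
\]
At fixed $x$ this expression is affine in $h$, so it suffices to check the two ends of the range of $h$.
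\begin{itemize}
\item At $h=-3/5$ the last term is non-negative. Using $\Omega\ge1$ and $8/5\le8n$,
\[
J\ge\frac n{y^2}(2y^2-4y+20)>0 .
\]
\item At $h=1$ we use $1-n\le4n/y$ and $\beta\tau\le n/y$ to obtain
\[
J\ge\frac n{y^2}\big[\Omega(2y^2+8)-4-3y\big]\ge\frac n{y^2}(2y^2-3y+4)>0 .
\]
\end{itemize}
Thus $F\ge0$, and every term in Eq.~(\ref{sq}) is non-negative. If $E[u]=0$, then $u(1)=0$ and $u'+hu/(v^2r)=0$ on $(0,1]$, which forces $u\equiv0$. This proves Result 3.

\subsection{Dark energy locked to the matter}

One might instead impose $\rho^{de}=\alpha\rho$ during the motion. The squared radial sound speed would then be $(v^2-\alpha)/(1+\alpha)$, as in Ref.~\cite{Ghafoor}. This is negative for all causal matter when $\alpha>1$. It is also negative for the equations of state used above, so Result 3 does depend on the law (\ref{law}).

Stable stars of unbounded redshift exist under the locked law too. At $\alpha=1/2$, Model II has $\rho\equiv\rho_s$ and $p\equiv\Delta\equiv0$, so it is an equilibrium for any value of $v^2$. Take $4/5\le v^2\le1$. Let the interior dark energy be a pure vacuum energy equal to $\rho/2$ at all times, and keep the same halo.

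The interior is then a perfect fluid with $dP/d\epsilon=(2v^2-1)/3\ge1/5$. Equations~(\ref{puls}) and (\ref{bc}) hold with this number in place of $v^2$. Since $E[u]$ increases with $v^2$, Result 3 shows that these stars are radially stable for every $k<1$.

\section{Discussion}\label{s6}

The TK model of Ref.~\cite{Bhar} can contain dark energy only if its Schwarzschild exterior is given up. With the lightest halo allowed by the DEC, it yields causal, radially stable stars for every $0<\alpha<5/2$, some with $z_s>2$. Without a metric ansatz, the two-fluid model has the critical coupling $\alpha=1/2$, which is the ratio of vacuum energy to dust in the Einstein static universe. Below it, Result 2 and Eq.~(\ref{mass}) give the exact suprema of the redshift and, for the minimal halo, of the compactness and mass. At and above it, Model II contains stars of every positive redshift, so causality, the DEC and radial stability together impose no upper bound on $z_s$.

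These conclusions have three limitations. First, as in Buchdahl's theorem, the bound for $\alpha<1/2$ is approached by incompressible stars with diverging central pressure. We have not determined the best bound for causal stars in that range. Second, stability has been proved for linear radial perturbations under the stated dynamical laws. Non-radial modes, which can destabilize thin-shell models \cite{Pitre,Macedo}, need a separate study, as does nonlinear stability. Third, the halo is a long-range field. The exterior of Model II has $Q>M$ and tends to the extremal Reissner-Nordstr\"om geometry as $k\to1$. We have not examined whether such objects can form, or how observations constrain their halos.

\end{document}
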